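# A short proof of Natale's theorem on the core of a weakly group-theoretical braided fusion category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natale proved that the core of a weakly group-theoretical braided fusion category is a pointed weakly anisotropic category, or the product of such a category with an Ising category. We give a short proof. It shows directly that the adjoint subcategory of the core is $\mathrm{Vec}$ or $\mathrm{sVec}$. The rest is a computation with a quadratic form on a finite abelian group.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. The core of a braided fusion category was introduced by Drinfeld, Gelaki, Nikshych and Ostrik [DGNO]. Definitions are recalled in Section 2.

**Theorem** (Natale [N3, Theorem 1.1]). *Let $\mathcal C$ be a weakly group-theoretical braided fusion category. Then the core of $\mathcal C$ is braided equivalent to $\mathcal B\boxtimes\mathcal D$, where $\mathcal D$ is a pointed weakly anisotropic braided fusion category and $\mathcal B$ is either $\mathrm{Vec}$ or an Ising braided category. If $\mathcal C$ is integral, then its core is pointed and weakly anisotropic.*

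### Previous work

The only proof we know of is Natale's. Later papers, such as [GN1], [OY] and [Y], quote the theorem from [N3]. That proof treats the integral and non-integral cases separately. It has three inductions on the Frobenius–Perron dimension [N3, Theorems 3.1, 4.1, 4.2] and an iterative construction of Tannakian subcategories [N3, Corollary 3.2]. Its inputs include four structure theorems:

1. Integral nilpotent braided fusion categories are group-theoretical [DGNO0, Theorem 6.10].
2. Non-pointed group-theoretical braided fusion categories have nontrivial Tannakian subcategories [N2, Lemma 5.1].
3. Nilpotent braided fusion categories are solvable [ENO, Proposition 4.5].
4. The classification of modular categories with generalized Tambara–Yamagami fusion rules [N1, Theorem 5.5].

There are related results. Structure theorems for weakly anisotropic categories are announced in [DGNO, §5], with proofs deferred. Green and Nikshych [GN2] show that a braided fusion category with trivial Tannakian radical is weakly group-theoretical if and only if it is nilpotent. This applies to cores, but nilpotency is weaker than the conclusion above. Dong, Natale and Sun [DNS] describe the braided extensions of pointed categories of rank two.

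### What is new

We prove the full theorem without any of the results just listed. There is no induction on dimension and no separate treatment of integral categories. We study the adjoint subcategory $\mathcal K_{ad}$ of the core $\mathcal K$, and show in turn that

- it has no nontrivial Tannakian subcategory at all (Lemma 2);
- it is therefore nilpotent (Lemma 3);
- it is therefore $\mathrm{Vec}$ or $\mathrm{sVec}$ (Lemma 4).

The two alternatives in the last step are the two cases of the theorem.

Two ideas come from [N3]: considering minimal Tannakian subcategories, and descending through a chain of Drinfeld centers. There, each leaves an exceptional case, namely a Tannakian subcategory of prime dimension or a nontrivial grading, and these cases cause most of the work. Our observation is that both exceptions disappear on passing to the adjoint subcategory. We claim novelty for this proof, not for the intermediate statements.

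The proof also shows that $\mathcal D$ is non-degenerate in the Ising case. It includes a direct argument that $\mathcal D$ is weakly anisotropic in that case, which repairs a step in the arXiv version of [N3] (see the final remark).

## 2. Definitions and standard facts

Objects $X,Y$ of a braided fusion category *centralize* each other if the double braiding $c_{Y,X}c_{X,Y}$ is the identity. The objects that centralize a fusion subcategory $\mathcal A$ form a fusion subcategory $\mathcal A'$. We call $\mathcal A$ *non-degenerate* if $\mathcal A\cap\mathcal A'=\mathrm{Vec}$.

A fusion subcategory is *Tannakian* if it is braided equivalent to $\operatorname{Rep}\Gamma$ for a finite group $\Gamma$. Its fusion subcategories are then Tannakian too. It is *characteristic* if it is stable under all braided autoequivalences of the ambient category. A braided fusion category is *anisotropic* if its only Tannakian subcategory is $\mathrm{Vec}$. It is *weakly anisotropic* if its only characteristic Tannakian subcategory is $\mathrm{Vec}$.

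The *adjoint subcategory* $\mathcal A_{ad}$ is the fusion subcategory generated by the objects $X\otimes X^*$ with $X\in\mathcal A$ simple. Thus $\mathcal A$ is *pointed* (all simple objects are invertible) if and only if $\mathcal A_{ad}=\mathrm{Vec}$. A fusion category is *nilpotent* if iterating $\mathcal A\mapsto\mathcal A_{ad}$ reaches $\mathrm{Vec}$. It is *weakly group-theoretical* if it is Morita equivalent to a nilpotent one. It is *integral* if all objects have integer Frobenius–Perron dimension. An *Ising category* is a non-pointed fusion category of Frobenius–Perron dimension $4$.

Let $\mathcal E\simeq\operatorname{Rep}\Gamma$ be a Tannakian subcategory of $\mathcal C$, and let $R\in\mathcal E$ be the algebra of functions on $\Gamma$. The $R$-modules in $\mathcal E'$ form a braided fusion category $\mathcal E'_\Gamma$, and
$$F:\mathcal E'\to\mathcal E'_\Gamma,\qquad X\mapsto X\otimes R,$$
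is a surjective braided tensor functor. The group $\Gamma$ acts on $\mathcal E'_\Gamma$. The category of equivariant objects is $\mathcal E'$, with $F$ as the forgetful functor [DGNO, §4]. When $\mathcal E$ is a maximal Tannakian subcategory, $\mathcal E'_\Gamma$ is the *core* of $\mathcal C$.

We use the following general facts. The first six are also used, in some form, in [N3].

**(F1)** The core of any braided fusion category is weakly anisotropic [DGNO, Corollary 5.19].

**(F2)** The class of weakly group-theoretical categories is closed under taking fusion subcategories and images of tensor functors [ENO, Proposition 4.1]. Morita equivalent fusion categories have braided equivalent Drinfeld centers [ENO, Theorem 3.1].

**(F3)** For any fusion category $\mathcal N$, the center $\mathcal Z(\mathcal N)$ has a Tannakian subcategory $\mathcal E\simeq\operatorname{Rep}\Gamma$ such that $\mathcal E'_\Gamma\simeq\mathcal Z(\mathcal N_{ad})$ as braided categories. This is [ENO, Proposition 2.9(ii)] for the universal grading of $\mathcal N$.

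**(F4)** A symmetric fusion category has a largest Tannakian subcategory ([De]; see [DGNO, §2.12]). Hence Tannakian subcategories that pairwise centralize each other generate a Tannakian subcategory.

**(F5)** If $\mathcal D$ is a non-degenerate fusion subcategory of a braided fusion category $\mathcal K$, then $\mathcal K\simeq\mathcal D'\boxtimes\mathcal D$ as braided categories ([M2, Theorem 4.2]; [DGNO, Theorem 3.13]).

**(F6)** Let $\delta$ be an invertible object of a braided fusion category $\mathcal A$. If $\delta$ generates $\mathrm{sVec}$ and centralizes $\mathcal A$, then $\delta\otimes X\not\cong X$ for every simple $X\in\mathcal A$ ([M1, Lemma 5.4]; [ENO, Proposition 2.6(i)]).

**(F7)** The abelian group $G(\mathcal K)$ of invertible objects of a braided fusion category $\mathcal K$ carries the quadratic form $q(g)=c_{g,g}$. The double braiding is the bicharacter
$$b(g,h)=\frac{q(gh)}{q(g)q(h)},\qquad\text{and}\qquad b(g,g)=q(g)^2 .$$
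The pointed subcategory spanned by a subgroup $H$ is Tannakian if and only if $q|_H=1$. It is non-degenerate if and only if $b|_{H\times H}$ is non-degenerate. It is $\mathrm{sVec}$ if and only if $H=\{1,\delta\}$ with $q(\delta)=-1$. Every isometry of $(H,q)$ is induced by a braided autoequivalence of this subcategory ([JS]; [DGNO, §2.11]).

## 3. The adjoint subcategory

The first lemma is well known (compare [DGNO, §3]). Each of the next three rests on it.

**Lemma 1.** *Let $\mathcal K$ be a braided fusion category.*

*(a) Every invertible object of $\mathcal K$ centralizes $\mathcal K_{ad}$.*

*(b) If $\mathcal A,\mathcal B\subseteq\mathcal K$ are fusion subcategories with $\mathcal A\cap\mathcal B=\mathrm{Vec}$, then $\mathcal A_{ad}$ centralizes $\mathcal B$.*

*Proof.* Let $X,Y$ be simple, with $Y$ invertible in case (a), and with $X\in\mathcal A$, $Y\in\mathcal B$ in case (b). Then $X\otimes Y$ is simple. In case (b) this holds because
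$$\operatorname{End}(X\otimes Y)\cong\operatorname{Hom}(X^*\otimes X,\,Y\otimes Y^*)$$
is one-dimensional. Likewise $X^*\otimes Y$ is simple. So the double braidings of $Y$ with $X$ and with $X^*$ are scalars $\lambda$ and $\mu$. By the hexagon axioms, the double braiding of $Y$ with $X\otimes X^*$ is the scalar $\lambda\mu$. Restricting to $\mathbf 1\subseteq X\otimes X^*$ gives $\lambda\mu=1$. ∎

**Lemma 2.** *If $\mathcal K$ is weakly anisotropic, then $\mathcal K_{ad}$ is anisotropic.*

*Proof.* Let $\mathcal S\ne\mathcal T$ be minimal nontrivial Tannakian subcategories of $\mathcal K_{ad}$. If $\mathcal S$ is pointed, it centralizes $\mathcal T$ by Lemma 1(a). Otherwise minimality gives $\mathcal S_{ad}=\mathcal S$ and $\mathcal S\cap\mathcal T=\mathrm{Vec}$, so $\mathcal S$ centralizes $\mathcal T$ by Lemma 1(b).

By (F4), the minimal nontrivial Tannakian subcategories of $\mathcal K_{ad}$ together generate a Tannakian subcategory. It is characteristic in $\mathcal K$, hence trivial. So there are no such subcategories. ∎

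**Lemma 3.** *If $\mathcal N$ is a nilpotent fusion category, then every anisotropic fusion subcategory $\mathcal A\subseteq\mathcal Z(\mathcal N)$ is nilpotent.*

*Proof.* Take $\mathcal E\subseteq\mathcal Z(\mathcal N)$ as in (F3), with its algebra $R$ and functor $F:\mathcal E'\to\mathcal Z(\mathcal N_{ad})$. Since $\mathcal A$ is anisotropic, $\mathcal A\cap\mathcal E=\mathrm{Vec}$. By Lemma 1(b), $\mathcal A_{ad}\subseteq\mathcal E'$. Moreover, the largest subobject of $R$ lying in $\mathcal A$ is $\mathbf 1$. So for $X,Y\in\mathcal A_{ad}$,
$$\operatorname{Hom}(FX,FY)\cong\operatorname{Hom}(X,Y\otimes R)\cong\operatorname{Hom}(Y^*\otimes X,R)\cong\operatorname{Hom}(Y^*\otimes X,\mathbf 1)\cong\operatorname{Hom}(X,Y).$$
As $F$ is faithful, it is fully faithful on $\mathcal A_{ad}$. It therefore identifies $\mathcal A_{ad}$ with an anisotropic fusion subcategory of $\mathcal Z(\mathcal N_{ad})$.

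Repeating this, the $n$-th iterated adjoint of $\mathcal A$ embeds in the center of the $n$-th iterated adjoint of $\mathcal N$. For large $n$ this center is $\mathrm{Vec}$. ∎

**Lemma 4.** *Let $\mathcal K$ be a braided fusion category. If $\mathcal A=\mathcal K_{ad}$ is anisotropic and nilpotent, then $\mathcal A$ is $\mathrm{Vec}$ or $\mathrm{sVec}$.*

*Proof.* By Lemma 1(a), the invertible objects of $\mathcal A$ centralize $\mathcal A$. Hence $q:G(\mathcal A)\to\{\pm1\}$ is a homomorphism. It is injective because $\mathcal A$ is anisotropic. So $G(\mathcal A)$ spans $\mathrm{Vec}$ or $\mathrm{sVec}$, and it remains to show that $\mathcal A$ is pointed.

Let $X\in\mathcal A$ be simple and non-invertible. An invertible object $g$ occurs in $X\otimes X^*$ with multiplicity $\dim\operatorname{Hom}(g\otimes X,X)$. By (F6), the only invertible summand of $X\otimes X^*$ is one copy of $\mathbf 1$. So $X\otimes X^*$ has a non-invertible simple summand. Repeating this gives a non-invertible simple object in every iterated adjoint of $\mathcal A$, which contradicts nilpotency. ∎

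## 4. The Ising factor

**Lemma 5.** *Let $\mathcal K$ be weakly anisotropic with $\mathcal K_{ad}\simeq\mathrm{sVec}$. Then $\mathcal K\simeq\mathcal I\boxtimes\mathcal D$, where $\mathcal I$ is an Ising braided category and $\mathcal D$ is pointed, non-degenerate and weakly anisotropic.*

*Proof.* Put $G=G(\mathcal K)$, and let $\delta\in G$ generate $\mathcal K_{ad}$. Write $\perp$ for orthogonal complements in $G$ with respect to $b$. We use the following observation twice.

$(*)$ *If a subgroup $V\subseteq G$ is stable under the braided autoequivalences of $\mathcal K$, then $q$ embeds $V\cap V^\perp$ in $\{\pm1\}$.*

Indeed, $q:V\cap V^\perp\to\{\pm1\}$ is a homomorphism, and its kernel spans a characteristic Tannakian subcategory.

*Step 1: the decomposition.* By Lemma 1(a), $\delta\in G^\perp$. So $G^\perp=\{1,\delta\}$ by $(*)$. As in [ENO, Proposition 2.6(ii)], $\delta$ is not a square in $G$, since $\delta=g^2$ would give
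$$q(\delta)=q(g)^4=b(g,g)^2=b(g,\delta)=1 .$$
Hence some subgroup $H$ of index two does not contain $\delta$. Then $G=\langle\delta\rangle\times H$ and $H^\perp=G^\perp=\{1,\delta\}$. The pointed subcategory $\mathcal D$ spanned by $H$ is therefore non-degenerate. By (F5), $\mathcal K\simeq\mathcal I\boxtimes\mathcal D$ with $\mathcal I=\mathcal D'$.

*Step 2: $\mathcal I$ is Ising.* The invertible objects of $\mathcal I$ form the group $H^\perp=\{1,\delta\}$. Since $\mathcal K$ is not pointed, neither is $\mathcal I$. If $X\in\mathcal I$ is simple and non-invertible, then $X^*\otimes X$ lies in $\mathcal K_{ad}$ and contains each invertible object at most once. Thus $X^*\otimes X\cong\mathbf 1\oplus\delta$ and $\operatorname{FPdim}X=\sqrt2$.

For two such objects $X,Y$, the space $\operatorname{End}(X\otimes Y^*)\cong\operatorname{Hom}(X^*\otimes X,Y^*\otimes Y)$ is two-dimensional. So $X\otimes Y^*$ is a sum of two non-isomorphic simple objects of $\mathcal I$ of total dimension $2$. These must be $\mathbf 1$ and $\delta$, and hence $X\cong Y$. Therefore $\operatorname{FPdim}\mathcal I=4$.

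*Step 3: $\mathcal D$ is weakly anisotropic.* Suppose not. By (F7), there is a nontrivial subgroup $L\subseteq H$ with $q|_L=1$ that is stable under all isometries of $(H,q)$. Choose $x\in L$ of prime order $p$, and put
$$V=\{v\in G:\ v^p=1,\ q(v)^p=1\}.$$
This is a subgroup, because $b(v,w)^p=1$ whenever $v^p=1$. It is stable under the braided autoequivalences of $\mathcal K$, and it contains $x$. By $(*)$, $x\notin V^\perp$. So there is $y\in V$ such that $\zeta=b(x,y)$ is a primitive $p$-th root of unity.

We adjust $y$ without changing $\zeta$. If $y\notin H$, then $p=2$ because $H$ has index two. In that case $\delta\in V$, and we replace $y$ by $\delta y$. So we may assume $y\in H\cap V$. Next, $q(x^iy)=\zeta^iq(y)$ and $q(y)^p=1$. Replacing $y$ by a suitable $x^iy$, we may also assume $q(y)=1$.

Now $P=\langle x,y\rangle\cong(\mathbb Z/p)^2$ and $q(x^iy^j)=\zeta^{ij}$. This form is non-degenerate, so $H=P\times(H\cap P^\perp)$. Exchanging $x$ with $y$ and fixing $H\cap P^\perp$ pointwise defines an isometry of $H$. Hence $y\in L$, and so $xy\in L$. But $q(xy)=\zeta\neq1$, a contradiction. ∎

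## 5. Proof of the theorem

Let $\mathcal K=\mathcal E'_\Gamma$ be the core of $\mathcal C$. It is weakly anisotropic by (F1). By (F2) it is weakly group-theoretical, so its braiding gives a braided embedding
$$\mathcal K\hookrightarrow\mathcal Z(\mathcal K)\simeq\mathcal Z(\mathcal N)$$
with $\mathcal N$ nilpotent. The category $\mathcal K_{ad}$ is anisotropic by Lemma 2, hence nilpotent by Lemma 3, hence $\mathrm{Vec}$ or $\mathrm{sVec}$ by Lemma 4.

If $\mathcal K_{ad}=\mathrm{Vec}$, then $\mathcal K$ is pointed, and we take $\mathcal B=\mathrm{Vec}$ and $\mathcal D=\mathcal K$. If $\mathcal K_{ad}\simeq\mathrm{sVec}$, then Lemma 5 gives the required decomposition.

Finally, suppose $\mathcal C$ is integral. For any $X\in\mathcal K$, the object $\bigoplus_{\gamma\in\Gamma}\gamma(X)$ has a $\Gamma$-equivariant structure. It is therefore the image under $F$ of an object of $\mathcal E'\subseteq\mathcal C$. Tensor functors preserve Frobenius–Perron dimensions, so $|\Gamma|\operatorname{FPdim}X$ is an integer. This excludes $\operatorname{FPdim}X=\sqrt2$. So there is no Ising factor, and $\mathcal K$ is pointed. ∎

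**Remark (why Step 3 is needed).** In the arXiv version of [N3], the proof of Theorem 4.2 deduces that $\mathcal D$ is weakly anisotropic by identifying it with the centralizer of $\delta$, which is characteristic. That centralizer is in fact $\langle\delta\rangle\boxtimes\mathcal D$, and the factor $\mathcal D$ need not be characteristic.

For example, let $\mathcal K=\mathcal I\boxtimes\mathcal D$ with $\mathcal D=\mathcal Z(\mathrm{Vec}_{\mathbb Z/2})=\langle e,m\rangle$, where $q(e)=q(m)=1$ and $b(e,m)=-1$. Let $\sigma\in\mathcal I$ be the non-invertible simple object. The subcategory $\langle e,\delta em\rangle$ is a second copy of $\mathcal D$, and its centralizer $\langle\sigma\otimes e\rangle$ is a second copy of $\mathcal I$. So some braided autoequivalence of $\mathcal K$ fixes $e$ and sends $m$ to $\delta em$, and it does not preserve $\mathcal D$. Yet $\mathcal K$ is weakly anisotropic, because its nontrivial Tannakian subcategories $\langle e\rangle$, $\langle m\rangle$, $\langle\delta em\rangle$ are permuted transitively.
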